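# The moduli stack of Weierstrass fibrations over $\mathbb P^1$: motives in every degree, cohomology, and the exact bad primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Schmitt proved that the stack of stable Weierstrass fibrations of degree $n$ over an unparameterized line has class $\mathbb L^{10n-2}$ when $n$ is odd and the characteristic is not $2$ or $3$. We prove this for every $n\ge1$ and every field. We also compute the classes of the stacks of all fibrations and of minimal fibrations. Away from characteristics $2$ and $3$, we compute the $\ell$-adic cohomology of the minimal stack for all $n\ge2$, and determine exactly when the stable and minimal stacks are Deligne–Mumford or tame.

## 1. Introduction

Let $K$ be a field of characteristic $p\ge0$, and let $G=\mathrm{PGL}_2$. Following [PS], an object of $\mathcal W_n$ over a scheme $S$ consists of:

- a smooth proper curve $\pi:C\to S$ of genus $0$;
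- a flat proper family $f:X\to C$ of geometrically integral curves of arithmetic genus one, with a section $s$ in the smooth locus.

On each geometric fibre of $\pi$, the generic fibre of $f$ must be smooth and $\mathcal L=(R^1f_*\mathcal O_X)^\vee$ must have degree $n$. The open substacks $\mathcal W_{\mathrm{sf},n}\subset\mathcal W_{\min,n}$ parameterize stable fibrations (those without cuspidal fibres) and minimal fibrations. These definitions make sense in every characteristic.

Let $R=K_0(\mathrm{Stck}_K)$ be Ekedahl's Grothendieck ring of stacks [Ek]. In it, $\mathbb L$ and all $\mathbb L^i-1$ with $i\geq1$ are invertible, and $\{G\}=\mathbb L^3-\mathbb L$. Put
$$\gamma=(\mathbb L-1)\{G\},\qquad g_m=\frac{(\mathbb L^m-1)(\mathbb L^m-\mathbb L)}{\gamma}=\{\mathrm{Gr}(2,m)\}\in\mathbb Z[\mathbb L].$$

### Previously known results

**Unparameterized base.** For $p\ne2,3$ and $n$ odd, Park and Schmitt proved $\{\mathcal W_{\mathrm{sf},n}\}=\mathbb L^{10n-2}$ [PS, Main Theorem 1.3]. They left open the case of even $n$, and asked whether the class of $\mathcal W_{\min,n}$ is of Tate type. Their Main Theorem 1.2(b) states that $\mathcal W_{\mathrm{sf},n}$, and $\mathcal W_{\min,n}$ for $n\ge2$, are Deligne–Mumford when $p\nmid 6n$, and tame when $p=0$ or $p>12n$.

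**Parameterized base.** Han and Park [HP] computed the class of the stable locus. Bejleri, Park and Satriano [BePS] treated the minimal locus. Aytekin [Ay] extended their calculation to a fixed curve of any genus, working modulo universal homeomorphisms. Exact point counts including $p=2,3$ are due to de Jong [dJ] and Park [Pa].

By Lang's theorem, these results determine the weighted point counts of the unparameterized stacks, so we do not claim those counts as new. They do not formally determine the classes in $R$. Indeed, Ekedahl showed that $\{[U/G]\}=\{U\}/\{G\}$ fails for some $G$-varieties $U$ (see the introduction of [Be]).

**Cycles and cohomology.** Canning and Kong [CK] computed the rational Chow ring of $\mathcal W_{\min,n}$ for $n\ge2$ and $p\ne2,3$. Kong [Kon] computed the Betti numbers for $n=2$ and found one odd class, in degree $33$.

### New results

For $n\ge0$ put
$$w_n=\mathbb L^{10n+2}-\mathbb L^{2n+1}-\begin{cases}0&p\ne2,3,\\ \mathbb L^{4n}-1&p=3,\\ \mathbb L^{6n}-\mathbb L^n&p=2.\end{cases}$$

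**Theorem A.** *Let $K$ be any field and $n\ge1$.*

1. $\{\mathcal W_{\mathrm{sf},n}\}=\mathbb L^{10n-2}$ *in $R$.*
2. $\{\mathcal W_n\}=w_n/\gamma$ *in $R$.*
3. *If $p\ne2,3$, then in $R$ we have $\{\mathcal W_{\min,1}\}=(w_1-\{G\})/\gamma$ and*
$$\{\mathcal W_{\min,n}\}=\mathbb L^{10n-18}g_{10}-\mathbb L^{2n-3}\qquad(n\ge2).$$
4. *If $p=2$ or $3$, the formulas in (3) hold in the quotient $\widetilde R$ of $R$ by universal homeomorphisms (see §2), with one change. For $n\ge2$, one subtracts $\mathbb L^{4n-8}g_4$ if $p=3$, and $\mathbb L^{6n-12}g_6$ if $p=2$.*

I do not know whether (4) holds in $R$ itself.

The main tool is a general multiplicativity theorem. Fix positive weights $\lambda=(\lambda_0,\dots,\lambda_N)$ with sum $|\lambda|$, and put
$$V=\bigoplus_i H^0(\mathbb P^1,\mathcal O(n\lambda_i)),\qquad \mathcal P(V)=[(V\smallsetminus0)/\mathbb G_m].$$
Here $\mathbb G_m$ acts with weight $\lambda_i$ on the $i$-th summand. The *pattern* of a geometric point $u=(u_i)$ is the set $I=\{i:u_i\ne0\}$ together with the multiset of nonzero vectors $(\operatorname{ord}_xu_i)_{i\in I}$, for $x\in\mathbb P^1$.

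**Theorem B.** *Let $K$ be any field and $n\ge1$.*

1. *Let $U\subset\mathcal P(V)$ be a locally closed substack whose geometric points are those with pattern in a given set. Then*
$$\{[U/G]\}=\{U\}/\{G\}.$$
*Moreover, $\{U\}$ is an integer polynomial in $\mathbb L$ depending only on $p$ and the set of patterns.*
2. *The stack $\mathcal M_n^\lambda=[\mathrm{Hom}_n(\mathbb P^1,\mathcal P(\lambda))/G]$ has class $\mathbb L^{|\lambda|n-N-1}g_{N+1}$.*
3. *The stack of degree $n$ self-maps of $\mathbb P^1$ up to conjugation has class $\mathbb L^{2n-2}$.*

This answers [PS, Question 3.7] affirmatively and removes the parity hypotheses from the formulas of [PS, Theorems 3.6 and A.1].

Write $H^*$ for cohomology over $\overline K$ with coefficients in $\mathbb Q_\ell$, where $\ell\ne p$.

**Theorem C.** *Let $p\ne2,3$ and $n\ge2$. The cycle class map identifies $A^*(\mathcal W_{\min,n,\overline K})\otimes\mathbb Q_\ell$ with the even cohomology of $\mathcal W_{\min,n}$, which has the Betti numbers of $\mathrm{Gr}(2,10)$. The only nonzero odd cohomology group is*
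$$H^{16n+1}(\mathcal W_{\min,n})\cong\mathbb Q_\ell(-8n-1).$$

This extends Kong's calculation from $n=2$ to all $n\geq2$.

As in [AOV], *tame* means having finite inertia and linearly reductive stabilizers.

**Theorem D.** *Let $p\ge5$.*

1. *For $n\ge1$, the stack $\mathcal W_{\mathrm{sf},n}$ is Deligne–Mumford if and only if it is tame, if and only if $p\nmid n$.*
2. *For $n\ge2$, the stack $\mathcal W_{\min,n}$ is Deligne–Mumford if and only if $p\nmid 12n-k$ for $k=0$ and for all $2\le k\le20$.*
3. *For $n\ge2$, the stack $\mathcal W_{\min,n}$ is tame if and only if $p\nmid 12n-k$ for all $k\in\Sigma=\{0,2,3,4,6,8,9,10\}$.*

Parts (1) and (3) replace the bound $p>12n$ by exact criteria. Part (2) corrects the assertion about the minimal stack in [PS, Main Theorem 1.2(b)]. For example, $y^2=x^3+t^7x+1$ in characteristic $7$ is minimal with $n=2$, but is fixed by the infinitesimal translations $\alpha_7$. For related work, see [Mar] on smooth elliptic surfaces and [Mat] on K3 surfaces with rational double points.

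## 2. A subring on which $\mathrm{PGL}_2$ is multiplicative

Let $R_G=K_0(\mathrm{Stck}/BG)$ be the relative Grothendieck ring [Be, §2]. Its relations are the scissor and vector bundle relations, and its product is the fibre product over $BG$. It is an $R$-algebra.

Write $\langle\mathcal X\rangle$ for the class of a stack over $BG$. For a $G$-variety $X$, abbreviate $\langle[X/G]\rangle$ to $\langle X\rangle$. Since $BG$ is the stack of smooth genus $0$ curves, $\mathcal W_n$ is a stack over $BG$.

There are two maps from $R_G$ to $R$:

- the $R$-linear map $\int$ forgets the morphism to $BG$;
- the $R$-algebra homomorphism $\rho$ takes the fibre over $\operatorname{Spec}K\to BG$.

Thus $\int\langle X\rangle=\{[X/G]\}$ and $\rho\langle X\rangle=\{X\}$.

Call a representable morphism $\mathcal X\to\mathcal Y$ a *piecewise isomorphism* if its base change to some smooth atlas of $\mathcal Y$ is bijective on $F$-points for every field $F\supset K$, including imperfect fields.

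**Lemma 1.** *The following hold in $R$ and in $R_G$.*

*(a) Passing from a base to a $\mathbb G_m$-torsor over it multiplies the class by $\mathbb L-1$. For a vector bundle $E$ of rank $r$, passing to $\mathbb P(E)$ multiplies the class by $\{\mathbb P^{r-1}\}$, and passing to an $E$-torsor multiplies it by $\mathbb L^r$.*

*(b) Piecewise isomorphisms preserve classes.*

*Proof.* (a) A $\mathbb G_m$-torsor is a line bundle minus its zero section. The map $E\smallsetminus0\to\mathbb P(E)$ is a $\mathbb G_m$-torsor. An $E$-torsor has the form $\mathbb P(E')\smallsetminus\mathbb P(E)$, for an extension $E'$ of $\mathcal O$ by $E$.

(b) We may assume both stacks are reduced. Over a generic point of the atlas, the fibre is a single reduced rational point. So the morphism is an isomorphism over a dense open subset of the atlas. The largest such subset descends to $\mathcal Y$. Conclude by noetherian induction. ∎

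Define $\widetilde R$ and $\widetilde R_G$ by also identifying the source and target of each representable morphism that is an equivalence on geometric points. The maps $\int$ and $\rho$ descend to these quotients. Such a morphism is an equivalence on points over every perfect field. Hence $\widetilde R=R$ when $p=0$, and weighted point counting over finite fields factors through $\widetilde R$.

Put
$$\varepsilon=\langle\mathbb P^1\rangle/(\mathbb L+1)\in R_G.$$
The next lemma is an equivariant form of a standard argument on products of Severi–Brauer varieties; compare [Kol].

**Lemma 2.** *We have $\varepsilon^2=\varepsilon$. Let $W\ne0$ be a representation of $\mathrm{GL}_2$ on which the scalars act with a single weight $w$. Then*
$$\langle\mathbb P(W)\rangle=\begin{cases}\{\mathbb P(W)\}&w\text{ even},\\ \{\mathbb P(W)\}\,\varepsilon&w\text{ odd}.\end{cases}$$

*Proof.* If $w$ is even, a twist of $W$ by a power of $\det$ is a representation of $G$, and Lemma 1(a) applies.

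Suppose $W$ and $W'$ both have odd weight. The equivariant bundle $W'\otimes\mathcal O(1)$ on $\mathbb P(W)$ has even weight, so a twist of it is $G$-equivariant. Its projectivization is $\mathbb P(W)\times\mathbb P(W')$. By symmetry,
$$\langle\mathbb P(W)\rangle\langle\mathbb P(W')\rangle=\{\mathbb P(W')\}\langle\mathbb P(W)\rangle=\{\mathbb P(W)\}\langle\mathbb P(W')\rangle.$$
Taking $W'=K^2$ gives the formula. Taking also $W=K^2$ gives $\varepsilon^2=\varepsilon$. ∎

Let $\mathcal B_n$ be the stack of pairs $(C,\mathcal L)$, where $C$ is a smooth genus $0$ curve and $\mathcal L$ is a line bundle of degree $n$. It equals $BG_n$, where $G_n=\operatorname{Aut}(\mathbb P^1,\mathcal O(n))$ is a central extension of $G$ by $\mathbb G_m$.

**Lemma 3.** *The class $(\mathbb L-1)\langle\mathcal B_n\rangle$ is $1$ for even $n$ and $\varepsilon$ for odd $n$.*

*Proof.* For even $n$, the bundle $\mathcal L\otimes\omega_\pi^{n/2}$ comes from the base, so $\mathcal B_n=BG\times B\mathbb G_m$.

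For odd $n$, consider the stack of triples $(C,\mathcal L,x)$ with $x\in C$. The bundle $\mathcal L\otimes\omega_\pi^{(n-1)/2}$ has degree one, so this stack is the projectivization of a rank two bundle on $\mathcal B_n$. Since $\mathcal L(-nx)$ comes from the base, the same stack is $[\mathbb P^1/G]\times B\mathbb G_m$. Therefore $(\mathbb L+1)\langle\mathcal B_n\rangle=\langle\mathbb P^1\rangle/(\mathbb L-1)$. ∎

**Proposition 4.** *The set $T=R+R\varepsilon$ is a subring of $R_G$, and $\int\xi=\rho(\xi)/\{G\}$ for every $\xi\in T$.*

*Proof.* It is a subring because $\varepsilon^2=\varepsilon$. Since $\rho(\varepsilon)=1$, it suffices to show that $\int\varepsilon=\int1=\{G\}^{-1}$.

The stack $[\mathbb P^1/G]$ is the classifying stack of the special group $\mathbb G_a\rtimes\mathbb G_m$. Its class is $1/(\mathbb L(\mathbb L-1))$, which gives $\int\varepsilon=\{G\}^{-1}$.

For $p\ne2$, the equality $\{BG\}=\{G\}^{-1}$ is Bergh's theorem [Be, Theorem A].

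Let $p=2$, and let $Q\subset\mathbb P^5$ be the space of smooth conics. Embedding $C$ by $\mathcal L$ gives $\mathcal B_2=[Q/\mathrm{GL}_3]$. Consider the form
$$a_1x_1^2+a_2x_2^2+a_3x_3^2+b_1x_2x_3+b_2x_1x_3+b_3x_1x_2 .$$
If $b=0$, it is geometrically a square. Otherwise its partial derivatives vanish simultaneously only at $(b_1:b_2:b_3)$, so it is smooth exactly when $\sum a_ib_i^2+b_1b_2b_3\ne0$. Hence $(\mathbb L-1)\{Q\}=(\mathbb L^3-1)(\mathbb L^3-\mathbb L^2)$. By Lemma 3,
$$\{BG\}=(\mathbb L-1)\{Q\}/\{\mathrm{GL}_3\}=1/(\mathbb L^3-\mathbb L).\qquad∎$$

## 3. Proof of Theorem B

Write $\mathrm{Sym}^d$ for the projective space of effective divisors of degree $d$ on $\mathbb P^1$. Let $\mu$ be a finite multiset of nonzero vectors in $\mathbb Z_{\ge0}^r$, with $|\mu|$ elements and sum $(d_1,\dots,d_r)$.

Let $X_\mu\subset\prod_i\mathrm{Sym}^{d_i}$ be the reduced locus of tuples of divisors whose nonzero multiplicity vectors at geometric points form $\mu$. It is $G$-invariant. It is locally closed, being the image of $(\mathbb P^1)^{|\mu|}$ minus the image of the big diagonal.

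**Proposition 5.** *The class $\langle X_\mu\rangle$ is an integer polynomial in $\mathbb L$ and $\varepsilon$ depending only on $\mu$ and $p$.*

*Proof.* We induct on $|\mu|$, for all $r$ at once. The case $|\mu|=0$ is trivial. The induction is in the style of [VW], modified to account for inseparable points. When $p=0$, "a power of $p$" means $1$.

*Step 1.* Suppose $r=1$ and $\mu$ consists of $a$ copies of a power $q$ of $p$. The forms $h(X^q,Y^q)$ with $\deg h=a$ make up a subrepresentation of the binary forms of degree $qa$. The geometric points of its projectivization are the divisors $qD$ with $\deg D=a$. So this projective space is the disjoint union of $X_\mu$ and of strata $X_\nu$ with $|\nu|<a$. Apply Lemma 2 and the induction hypothesis.

*Step 2.* Suppose $\mu$ consists, for each $j$, of $a_j$ copies of $q_j$ times the $j$-th standard basis vector, where $q_j$ is a power of $p$. The product over $j$ of the corresponding spaces from Step 1 contains $X_\mu$ as the locus of pairwise disjoint divisors. The complement is a disjoint union of strata $X_\nu$ with $|\nu|<|\mu|$. Apply Step 1 and the induction hypothesis.

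*Step 3.* In general, let $v_1,\dots,v_s$ be the distinct vectors in $\mu$, with $v_j$ occurring $a_j$ times. Let $q_j$ be the largest power of $p$ dividing every entry of $v_j$. Let $\mu'$ be the multiset of Step 2 with these $a_j$ and $q_j$, so that $|\mu'|=|\mu|$. The equivariant morphism
$$X_{\mu'}\to X_\mu,\qquad (D_j)_j\mapsto\Big(\sum_j\frac{v_{j,i}}{q_j}D_j\Big)_i$$
is bijective on geometric points. We claim that it is bijective on $F$-points for every field $F$.

Take an $F$-point of $X_\mu$ and a closed point $P\in\mathbb P^1_F$ in the support of one of its divisors. Over $\overline F$, the divisor $P$ becomes $q_P$ times a reduced divisor, where $q_P$ is the inseparable degree of $P$. All geometric points over $P$ therefore have the same multiplicity vector $v_{j(P)}$, and $q_P$ divides this vector. Thus $q_P\mid q_{j(P)}$. The divisors
$$D_j=\sum_{j(P)=j}(q_j/q_P)\,P$$
are defined over $F$ and give the required preimage. By Lemma 1(b), $\langle X_\mu\rangle=\langle X_{\mu'}\rangle$. ∎

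**Proof of B(1).** The stack $[\mathcal P(V)/G]=[(V\smallsetminus0)/G_n]$ parameterizes triples $(C,\mathcal L,u)$ with $u_i\in H^0(C,\mathcal L^{\lambda_i})$ not all zero. Taking divisors makes the stratum with pattern $(I,\mu)$ a $\mathbb G_m^{I}$-torsor over $\mathcal B_n\times_{BG}[X_\mu/G]$. Its class in $R_G$ is therefore
$$(\mathbb L-1)^{|I|}\langle\mathcal B_n\rangle\langle X_\mu\rangle.$$
Since $I\ne\varnothing$, Lemma 3 and Proposition 5 show that this is an integer polynomial in $\mathbb L$ and $\varepsilon$. Sum over the patterns and apply $\rho$ and Proposition 4. ∎

**Proof of B(2).** Having no common zero is a condition on the pattern. By B(1), it suffices to compute the class of the parameterized stack. This class is known (see [HP] and [PS, §3]). We recall the standard gcd argument, which works over any field.

Let $v_j$ be the class of the variety of nonzero tuples of forms of degrees $n\lambda_i-j$, where forms of negative degree are zero. Let $h_j$ be the class of the subvariety of tuples without a common zero. Over any field, a nonzero tuple has a gcd, unique up to a scalar. Lemma 1 gives
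$$v_j=\sum_{k\ge0}\{\mathbb P^k\}h_{j+k}.$$
Since
$$\sum_{k\ge0}\{\mathbb P^k\}t^k=\frac1{1-(1+\mathbb L)t+\mathbb Lt^2},\tag{1}$$
we obtain $h_0=v_0-(1+\mathbb L)v_1+\mathbb Lv_2$. For $j\le2$ we have $v_j=\mathbb L^{|\lambda|n+(1-j)(N+1)}-1$. Hence
$$h_0=\mathbb L^{|\lambda|n-N-1}(\mathbb L^{N+1}-1)(\mathbb L^{N+1}-\mathbb L).$$
Finally, $\{\mathcal M_n^\lambda\}=h_0/\gamma$. ∎

**Proof of B(3).** Let $\mathrm{Rat}_n$ be the space of degree $n$ self-maps with the conjugation action, so that $\mathrm{Rat}_0=\mathbb P^1$. Extracting the gcd shows that
$$\coprod_{k=0}^n\mathrm{Sym}^k\times\mathrm{Rat}_{n-k}\to\mathbb P\big(H^0(\mathcal O(n))\otimes K^2\big)$$
is an equivariant piecewise isomorphism. Lemma 2 and induction on $n$ give $\langle\mathrm{Rat}_n\rangle\in T$. The calculation above with $\lambda=(1,1)$ gives $\{\mathrm{Rat}_n\}=\mathbb L^{2n-2}\{G\}$. Apply Proposition 4. ∎

## 4. Proof of Theorem A

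### Weierstrass coordinates

Let $n\ge0$. We use the standard theory of Weierstrass equations over an arbitrary base [De]. The bundles $F_k=f_*\mathcal O(ks)$ satisfy $F_1=\mathcal O_C$ and $F_k/F_{k-1}=\mathcal L^{-k}$ for $k\ge2$. Choose sections $x$ of $F_2\otimes\mathcal L^2$ and $y$ of $F_3\otimes\mathcal L^3$ lifting $1$. They satisfy a unique equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_k\in H^0(C,\mathcal L^k).$$

We have $R^1\pi_*\mathcal L^k=0$ for $k\ge0$. So the choices of $(x,y)$ form a torsor under the vector bundle $\pi_*\mathcal L^2\oplus\pi_*(F_2\otimes\mathcal L^3)$, of rank $6n+3$.

Let $\mathcal E=\bigoplus_{k\in\{1,2,3,4,6\}}\pi_*\mathcal L^k$, a vector bundle of rank $16n+5$ on $\mathcal B_n$. The stack of fibrations with chosen coordinates is the open substack $\mathcal E^\circ\subset\mathcal E$ where the discriminant $\Delta$ is not identically zero. In particular, $\mathcal W_n$ is algebraic and of finite type in every characteristic. By Lemma 1(a), the class of a locally closed substack of $\mathcal W_n$ is $\mathbb L^{-6n-3}$ times the class of its preimage in $\mathcal E^\circ$.

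A Weierstrass cubic is cuspidal exactly when $c_4=\Delta=0$. By the usual formulas, this is equivalent to the vanishing of two quantities, of weights $(i,j)$:

| characteristic | quantities | $(i,j)$ |
|---|---|---|
| $p\ne2,3$ | $c_4=-48a_4+\cdots,\quad c_6=-864a_6+\cdots$ | $(4,6)$ |
| $p=3$ | $b_2=4a_2+a_1^2,\quad b_4=2a_4+a_1a_3$ | $(2,4)$ |
| $p=2$ | $a_1,\quad a_3$ | $(1,3)$ |

In each case, replacing $a_i$ and $a_j$ by these quantities is an invertible triangular change of coordinates on $\mathcal E$.

### Part (1)

Let $n\ge1$. An equation without cuspidal fibres automatically has $\Delta\not\equiv0$, because $c_4$ vanishes somewhere. So the preimage of $\mathcal W_{\mathrm{sf},n}$ is the locus where the two quantities in the table have no common zero. This is a vector bundle of rank $(16-i-j)n+3$ over $\mathcal M_n^{(i,j)}$. Theorem B(2) gives
$$\{\mathcal W_{\mathrm{sf},n}\}=\mathbb L^{-6n-3}\,\mathbb L^{(16-i-j)n+3}\,\mathbb L^{(i+j)n-2}=\mathbb L^{10n-2}.\qquad∎$$

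### Part (2)

Let $n\ge0$. The complement of $\mathcal E^\circ$ has two parts. By the table, the part where $\Delta\equiv c_4\equiv0$ has class $\mathbb L^{(16-i-j)n+3}\langle\mathcal B_n\rangle$.

Now take a point over a field $F$ with $\Delta\equiv0$ and $c_4\not\equiv0$. Its generic fibre is nodal. The non-smooth locus of a nodal cubic is geometrically a single reduced point, so the node is rational over $F(C)$. By properness it extends to a section over $C$. This section lies in the non-smooth locus of $f$, so it is disjoint from $s$. Its coordinates $(x_0,y_0)$ therefore lie in $H^0(\mathcal L^2)\oplus H^0(\mathcal L^3)$.

It follows that our equation is, in a unique way, the translate by some $(x_0,y_0)$ of an equation
$$y^2+a_1xy=x^3+a_2x^2,\qquad a_1^2+4a_2\not\equiv0.$$
By Lemma 1, the nodal part has class $\mathbb L^{5n+2}\,\nu\,\langle\mathcal B_n\rangle$, where
$$\nu=\begin{cases}\mathbb L^{n+1}(\mathbb L^{2n+1}-1)&p\ne2,\\ (\mathbb L^{n+1}-1)\mathbb L^{2n+1}&p=2.\end{cases}$$
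Subtract both parts from $\langle\mathcal E\rangle=\mathbb L^{16n+5}\langle\mathcal B_n\rangle$ and multiply by $\mathbb L^{-6n-3}$. The result is
$$\langle\mathcal W_n\rangle=w_n\langle\mathcal B_n\rangle\in T.\tag{2}$$
Lemma 3 and Proposition 4 give $\int\langle\mathcal B_n\rangle=1/\gamma$, which proves the formula. ∎

### Parts (3) and (4)

We use the minimalization recursion of [dJ] and [BePS], relative to $BG$. Take a fibration with coefficients $a_k$ and an effective relative divisor $D\subset C$ with canonical section $\sigma$. Form the fibration with line bundle $\mathcal L(D)$ and coefficients $\sigma^ka_k$.

This construction is compatible with changes of coordinates. It does not change the family over the schematically dense open set $C\smallsetminus D$, so it is injective on automorphisms. It thus defines a representable morphism
$$\coprod_{d=0}^n\mathcal W_{\min,n-d}\times_{BG}[\mathrm{Sym}^d/G]\longrightarrow\mathcal W_n.\tag{3}$$

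Over a discrete valuation ring, the minimal Weierstrass model is unique. Moreover, any integral equation has, after an integral change of coordinates, coefficients $u^ka_k$ with $u$ integral and $(a_k)$ minimal [Si, VII.1.3]. Hence, over an algebraically closed field $F$, both sides of (3) are the groupoid of triples consisting of a curve $C$, an elliptic curve over $F(C)$, and an effective divisor on $C$, of total degree $n$. Therefore, in $\widetilde R_G$,
$$\langle\mathcal W_n\rangle=\sum_{d=0}^n\langle\mathcal W_{\min,n-d}\rangle\langle\mathrm{Sym}^d\rangle.$$

By (2), Lemma 2 and induction, each $\langle\mathcal W_{\min,n}\rangle$ lies in the image of $T$. Proposition 4 then gives $w_n/\gamma=\sum_d\{\mathbb P^d\}\{\mathcal W_{\min,n-d}\}$ in $\widetilde R$. Inverting by (1), with $w_{-1}=0$, we get
$$\{\mathcal W_{\min,n}\}=\big(w_n-(1+\mathbb L)w_{n-1}+\mathbb Lw_{n-2}\big)/\gamma\qquad\text{in }\widetilde R.\tag{4}$$

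For $n=1$, use $(1+\mathbb L)w_0=\{G\}$. For $n\ge2$, a term $\mathbb L^{an+b}$ of $w_n$ contributes $\mathbb L^{a(n-2)+b}g_a$ to (4). As $g_0=g_1=0$ and $g_2=1$, we obtain the stated formulas in $\widetilde R$. This proves part (4), and part (3) for $p=0$.

For $p\ge5$, the morphism (3) need not be surjective on points over imperfect fields, so a further argument is needed. By [PS, Theorem 1.1 and Main Theorem 1.2(a)], the equations $y^2=x^3+Ax+B$ identify $\mathcal W_n$ with an open substack of $[\mathcal P(V)/G]$, for $\lambda=(4,6)$.

Let $\mathcal X_n\subset[\mathcal P(V)/G]$ be the locus with no point $x$ satisfying both $\operatorname{ord}_xA\ge4$ and $\operatorname{ord}_xB\ge6$. Let $\mathcal H_n$ be the stack of triples $(C,\mathcal L,h)$, where $h\in H^0(\mathcal L^2)$ has only simple geometric zeros.

Consider the map $h\mapsto(-3h^2,2h^3)$ from $H^0(\mathcal O(2n))\smallsetminus0$ to $V\smallsetminus0$. It is finite, unramified and injective on geometric points, hence a closed immersion. Its image is the locus $4A^3+27B^2\equiv0$, as one sees by taking $h=-3B/(2A)$. Thus, for $p\ne2,3$,
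$$\mathcal W_{\min,n}=\mathcal X_n\smallsetminus\mathcal H_n,\tag{5}$$
with $\mathcal H_n$ smooth and closed of codimension $8n+1$.

Both $\mathcal X_n$ and $\mathcal H_n$ are defined by conditions on patterns. By Theorem B(1), $\{\mathcal W_{\min,n}\}=P(\mathbb L)/\{G\}$ in $R$, for an integer polynomial $P$ depending only on $n$ and $p$. Applying (4) over the fields $\mathbb F_{p^k}$ and counting points determines $P(p^k)$ for all $k\geq1$. This determines $P$, so (4) holds in $R$. ∎

## 5. Proof of Theorem C

Assume $p\ne2,3$. Let $\lambda$ and $V$ be as in Theorem B. Choose integers $m_i$ with $1\le m_i\le n\lambda_i/2$, and suppose $m=\sum m_i\ge2$. Call $x\in\mathbb P^1$ *bad* for $u\in V$ if $\operatorname{ord}_xu_i\ge m_i$ for all $i$. Let $Y\subset V$ be the open set of tuples without bad points.

**Lemma 6.** *The group $H^b(Y)$ is one-dimensional for $b=0,\ 2m-3,\ 2m-1,\ 4m-4$, and is zero otherwise.*

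*Proof.* We use an alternating resolution of the discriminant. The method goes back to Vassiliev; its $\ell$-adic form, due to Banerjee, is used in [BaPS].

Let $Z_k\subset V\times(\mathbb P^1)^k$ be the locus of $(u,x_1,\dots,x_k)$ with every $x_j$ bad for $u$. Let $Z_k^\circ$ be the part where $u\ne0$. The projection $\pi_k:Z_k^\circ\to V\smallsetminus0$ is finite.

Take the sign-isotypic parts $(\pi_{k*}\mathbb Q_\ell)^{\mathrm{sgn}}$ for the action of $S_k$, for $k\ge0$. They form a bounded complex whose differential is the alternating sum of pullbacks along the face maps. Its stalk at $u$ is the augmented cochain complex of the simplex on the bad points of $u$. This is exact unless $u\in Y$. So the complex resolves the extension by zero of $\mathbb Q_\ell$ from $Y$, and we get a spectral sequence
$$E_1^{k,b}=H_c^b(Z_k^\circ)^{\mathrm{sgn}}\ \Longrightarrow\ H_c^{k+b}(Y).$$

Put $H=H^*(\mathbb P^1)$ and $M=\dim V$. Over the configurations of distinct points, $Z_k$ is a vector bundle of rank
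$$r_k=\sum_i\max(n\lambda_i+1-km_i,\,0).$$
In both $Z_k$ and $(\mathbb P^1)^k$, every point where two of the $x_j$ coincide is fixed by a transposition. These loci contribute nothing to the sign part. Consequently
$$H_c^*(Z_k)^{\mathrm{sgn}}\cong(\Lambda^kH)[-2r_k]$$
as graded vector spaces.

The fibre of $Z_k$ over $u=0$ is $(\mathbb P^1)^k$, whose cohomology has sign part $\Lambda^kH$. Both groups vanish for $k\ge3$. For $k\le2$ we have $r_k=M-km$, with $r_2\ge1$ and $r_1\ge3$. So restriction to the fibre over $0$ is zero on sign parts, for degree reasons. We obtain exact sequences
$$0\to(\Lambda^kH)[-1]\to E_1^{k,*}\to(\Lambda^kH)[-2r_k]\to0.$$

These sequences are compatible with $d_1$, because the face maps are proper maps over $V$. The subcomplex on the left is $\mathbb Q_\ell\to H\to\Lambda^2H$, with differential $1\wedge-$ up to nonzero scalars. It is exact.

The quotient complex consists of four lines, in bidegrees
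$$(0,2M),\quad(1,2M-2m+2),\quad(1,2M-2m),\quad(2,2M-4m+2).$$
The second coordinates are distinct even numbers. Hence the differential of the quotient complex vanishes, as does $d_2$. Higher differentials vanish because $k\le2$. Poincaré duality on $Y$ finishes the proof. ∎

For $u\in Y$ and $x\in\mathbb P^1$, some $i$ satisfies $\operatorname{ord}_xu_i<n\lambda_i/2$. This is the Hilbert–Mumford criterion for GIT stability ([Mi]; [PS, Proposition 2.9]). The action on the stable locus is proper, so $[Y/G_n]$ has finite inertia. Its $\mathbb Q_\ell$-cohomology is that of its coarse moduli space, and is therefore finite-dimensional.

The group $G_n$ is connected and isogenous to $\mathrm{SL}_2\times\mathbb G_m$. Thus
$$S:=H^*(BG_n)=\mathbb Q_\ell[z_1,z_2],$$
where $z_i$ is an algebraic class of cohomological degree $2i$.

**Proposition 7.** *We have $H^*([Y/G_n])=S/(\phi,\psi)$, where $\phi,\psi$ is a regular sequence of cohomological degrees $2m-2$ and $2m$. In particular, the Betti numbers are those of $\mathrm{Gr}(2,m)$.*

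*Proof.* Consider the Leray spectral sequence of $[Y/G_n]\to BG_n$. By Lemma 6, its $E_2$ page has four nonzero rows, of heights $0$, $2m-3$, $2m-1$ and $4m-4$. Each is free of rank one over $S$, and the differentials are $S$-linear. Since $S$ is concentrated in even degrees, only $d_{2m-2}$ and $d_{2m}$ can be nonzero.

The differential $d_{2m-2}$ maps row $2m-3$ to row $0$ by multiplication by some $\phi$. It maps row $4m-4$ to row $2m-1$ by multiplication by some $\phi'$. Both elements have degree $2m-2$. The differential $d_{2m}$ from row $2m-1$ to row $0$ is then a map $S/(\phi')\to S/(\phi)$, given by multiplication by some $\psi$ of degree $2m$.

The bottom row of $E_\infty$ is $S/(\phi,\psi)$. It is finite-dimensional, so $\phi$ and $\psi$ are nonzero and coprime. In particular, row $2m-3$ vanishes after $d_{2m-2}$. If $\phi'$ were zero, the whole top row would then survive, contradicting finite-dimensionality. So $\phi'\ne0$, and the top row vanishes too.

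Since $d_{2m}$ is well defined, $\phi$ divides $\phi'\psi$. Hence $\phi$ divides $\phi'$, and by degrees $(\phi')=(\phi)$. Thus $d_{2m}$ is injective, and only the bottom row survives. Its Hilbert series is
$$\frac{(1-t^{2m-2})(1-t^{2m})}{(1-t^2)(1-t^4)},$$
which is the Poincaré polynomial of $\mathrm{Gr}(2,m)$. ∎

Now let $n\ge2$. Apply Proposition 7 twice.

- With $\lambda=(m_0,m_1)=(4,6)$, it shows that $H^*(\mathcal X_n)$ is generated by algebraic classes and has the Betti numbers of $\mathrm{Gr}(2,10)$. In particular, it vanishes above degree $32$.
- With $\lambda=(m_0)=(2)$, it shows that $\mathcal H_n$ has the cohomology of a point.

The Gysin sequence of (5), with $c=8n+1$, is
$$H^{b-2c}(\mathcal H_n)(-c)\to H^b(\mathcal X_n)\to H^b(\mathcal W_{\min,n})\to H^{b+1-2c}(\mathcal H_n)(-c)\to H^{b+1}(\mathcal X_n).$$
Since $2c\ge34$, the Gysin maps vanish. So $H^*(\mathcal W_{\min,n})$ consists of $H^*(\mathcal X_n)$ and one copy of $\mathbb Q_\ell(-c)$ in degree $2c-1=16n+1$.

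The cycle class map therefore surjects onto the even cohomology. By [CK, Theorem 1.1], the rational Chow groups of $\mathcal W_{\min,n,\overline K}$ have the same dimensions as those of $\mathrm{Gr}(2,10)$. So the cycle class map is also injective. ∎

## 6. Proof of Theorem D

We may assume $K$ is algebraically closed. The stacks in question have finite inertia, by the GIT argument in §5. For the stable stack, use $m_0=m_1=1$ there. So it suffices to decide whether the stabilizers in $G_n$ of the pairs $(A,B)$ are reduced, or linearly reductive.

Regard $A$ and $B$ as polynomials in $t$ of degrees at most $4n$ and $6n$. Put
$$\delta_x=\min(3\operatorname{ord}_xA,\ 2\operatorname{ord}_xB).$$
In particular, $\delta_\infty=\min(12n-3\deg A,\ 12n-2\deg B)$. A fibration is minimal exactly when all $\delta_x$ lie in $\Sigma$, and stable exactly when all $\delta_x$ are zero.

The subgroup of $G_n$ fixing $\infty$ acts by the substitutions
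$$(A,B)\mapsto\big(u^4A(at+b),\ u^6B(at+b)\big).$$

**Non-reduced stabilizers.** A finite stabilizer is non-reduced exactly when a nonzero element of $\operatorname{Lie}G_n$ kills $(A,B)$. Every vector field on $\mathbb P^1$ has a zero, which we may move to $\infty$. The condition then reads
$$\theta A=4cA,\qquad\theta B=6cB,\tag{6}$$
with $\theta=(at+b)\partial_t$ and $c\in K$.

If $\theta=0$, then $c=0$. So $\theta\ne0$, and after an affine change of coordinate and a rescaling, $\theta$ is $\partial_t$ or $t\partial_t$. In the first case, nilpotence of $\partial_t$ forces $c=0$, so (6) holds for $t\partial_t$ as well.

We may therefore take $\theta=t\partial_t$. Then (6) says that $3i=12c$ in $K$ for every exponent $i$ occurring in $A$, and $2j=12c$ for every exponent $j$ occurring in $B$. Hence $\delta_0=12c$ and $\delta_\infty=12n-12c$ in $K$, so
$$p\mid 12n-\delta_0-\delta_\infty.$$
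For a stable fibration this gives $p\mid n$. For a minimal fibration, $\delta_0+\delta_\infty$ is $0$ or lies between $2$ and $20$. This proves that the stated conditions imply the Deligne–Mumford property.

**Stabilizers that are not linearly reductive.** A finite group scheme over $K$ fails to be linearly reductive exactly when it contains $\mathbb Z/p$ or $\alpha_p$. This is a form of Nagata's theorem; see [DG, IV, §3, no. 3]. Such a subgroup of $G_n$ meets the central $\mathbb G_m$ trivially.

A generator of $\mathbb Z/p$ is conjugate to $t\mapsto t+1$, with $u^p=1$ and hence $u=1$. In this case $A,B\in K[t^p-t]$. A generator of $\operatorname{Lie}\alpha_p$ gives a nonzero vector field with $\theta^p=0$. We may then take $\theta=\partial_t$ in (6), so that $A,B\in K[t^p]$.

In both cases, each of $A$ and $B$ is zero or has degree divisible by $p$. Thus $p\mid 12n-\delta_\infty$. This proves that the stated conditions imply tameness.

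**Sharpness in (1) and (3).** Suppose $p\mid12n-k$ with $k\in\Sigma$.

- If $k=3i$ with $0\le i\le3$, take $(A,B)=(t^{4n-i},1)$.
- If $k=2j$ with $0\le j\le5$, take $(A,B)=(1,t^{6n-j})$.

These pairs define minimal fibrations, which are stable when $k=0$. Their entries lie in $K[t^p]$, so they are fixed by the translations $\alpha_p$. Their stabilizers are neither reduced nor linearly reductive.

**Sharpness in (2).** Let $n\ge2$ and $p\mid12n-k$, where $k=0$ or $2\le k\le20$.

If $k\ne18,20$, we can write $k=3i+2j$ with $0\le i\le3$ and $0\le j\le5$. Take
$$(A,B)=(t^i,\ t^{6n-j}).$$
The discriminant is nonzero because $k\ne12n$. The pair is minimal at $0$ since $i\le3$, at $\infty$ since $j\le5$, and elsewhere since $A$ does not vanish. It satisfies (6) with $\theta=t\partial_t$ and $c=i/4$.

If $k=18$ or $20$, write $k=2j+10$ with $j=4$ or $5$. Then $p$ divides $2n-3$ or $3n-5$, respectively, so $p<4n$. Choose $0\le a<p$ with $3a\equiv2j\pmod p$, and take
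$$(A,B)=(t^a,\ t^j+t^{6n-5}).$$
The discriminant is nonzero because $B^2$ is not a monomial. The pair is minimal because $B$ has order at most $5$ at $0$ and at $\infty$, and $A$ vanishes nowhere else. Since $6n-5\equiv j\pmod p$, it satisfies (6) with $\theta=t\partial_t$ and $c=j/6$.

In each case the stabilizer is non-reduced. ∎
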